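\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[section]

\title{Minimum Degree Three Forces a Cycle with\\ Almost Linearly Many Chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
P\'osa proved that minimum degree three forces a cycle with a chord.
Dvo\v{r}\'ak, Martins, Thomass\'e and Trotignon asked whether it forces a cycle whose number of chords is at least an unbounded function of its length. Dragani\'c and Gir\~ao obtained such a cycle when the minimum degree exceeds a large constant.

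We answer the question as it was asked. For every $\varepsilon>0$, every graph of minimum degree at least three has a cycle of some length $\ell$ with
$$
\Omega_\varepsilon\!\left(\frac{\ell}{(\log \ell)^{1+\varepsilon}}\right)
$$
chords. The same conclusion holds for every graph with $n\ge4$ vertices and at least $2n-3$ edges. Neither hypothesis can be weakened, and the number of chords is optimal up to the logarithmic factor.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, and logarithms are natural. A \emph{chord} of a path or cycle is an edge that joins two of its vertices but is not one of its edges. A cycle is \emph{chorded} if it has a chord.

The extremal theory of chords begins with P\'osa~\cite{Posa}. Minimum degree three forces a chorded cycle, and so do $2n-3$ edges on $n\ge4$ vertices. The graph $K_{2,n-2}$ shows that both statements are sharp. One way to go further is to ask for a fixed number of chords. Gupta, Kahn and Robertson~\cite{GKR} found a cycle with $(d+1)(d-2)/2$ chords in every graph of minimum degree $d$. Erd\H{o}s asked for $k$ chords at one vertex. Jiang~\cite{Jiang} determined the extremal number for $n\ge3k+3$, and Chen and Ning~\cite{CN767} determined it for all $n$.

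None of these results controls the length of the cycle. Chen, Erd\H{o}s and Staton~\cite{CES} proposed comparing the number of chords with that length, and asked how many edges force a cycle with as many chords as vertices. Dragani\'c, Methuku, Munh\'a Correia and Sudakov~\cite{DMMS} showed that $n(\log n)^8$ edges are enough for large $n$. The following problem asks what is true under P\'osa's original hypothesis.

\begin{problem}[{\normalfont Dvo\v{r}\'ak, Martins, Thomass\'e and Trotignon~\cite{DMTT}}]\label{prob}
Is there a function $\varphi$ with $\varphi(\ell)\to\infty$ such that every graph of minimum degree at least three has, for some $\ell$, a cycle of length $\ell$ with at least $\varphi(\ell)$ chords?
\end{problem}

The closest earlier result needs a much larger degree.

\begin{theorem}[Dragani\'c and Gir\~ao~\cite{DG}]\label{thm:DG}
There are constants $d_0$ and $C$ such that every graph of minimum degree at least $d_0$ has a cycle of some length $\ell$ with $\Omega(\ell/(\log\ell)^C)$ chords.
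\end{theorem}

Our main result replaces $d_0$ by $3$ and $C$ by $1+\varepsilon$. In particular, it solves Problem~\ref{prob}.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there is $c_\varepsilon>0$ such that every graph of minimum degree at least three has a cycle of some length $\ell$ with at least
$$
\frac{c_\varepsilon\,\ell}{(\log\ell)^{1+\varepsilon}}
$$
chords.
\end{theorem}

Thus the number of edges that forces one chord already forces a cycle with almost linearly many.

\begin{corollary}\label{cor:edges}
For every $\varepsilon>0$ there is $c_\varepsilon>0$ such that every graph with $n\ge4$ vertices and at least $2n-3$ edges has a cycle of some length $\ell$ with at least $c_\varepsilon\ell/(\log\ell)^{1+\varepsilon}$ chords.
\end{corollary}

A cycle of length $\ell$ in a cubic graph has at most $\ell/2$ chords, so only the logarithmic factor could be improved. We do not determine whether it can be removed. The length $\ell$ cannot be required to be large. Nor can the number of chords be required to grow with the order: Alexeev, Putterman, Sawhney, Sellke and Valiant constructed arbitrarily large $4$-critical graphs in which no cycle has more than ten chords (see~\cite{CNcrit}).

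The proof uses sublinear expansion, which goes back to Koml\'os and Szemer\'edi~\cite{KS}; see~\cite{Mont,SS} for related forms. From Dragani\'c and Gir\~ao~\cite{DG} we take the plan of joining many short pieces, each supplying a chord, through large sets of small diameter. Their argument first passes to a $C_4$-free subgraph and then to an expander. Both steps lose degree, and at degree three there is none to lose. Moreover, average degree is the wrong quantity to preserve, since $K_{2,n-2}$ has average degree close to four and no chorded cycle. We instead extract an expander by controlling the number of vertices of degree at most two. The minimality of this expander is used a second time to deal with vertices of very large degree.

Section~\ref{sec:sketch} fixes notation and outlines the argument. Section~\ref{sec:minimal} produces the expander, and Section~\ref{sec:tools} develops the tools for routing paths in it. Theorem~\ref{thm:main} and Corollary~\ref{cor:edges} are proved in Section~\ref{sec:proof}.

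\section{Notation and proof sketch}\label{sec:sketch}

We write $|J|$ for the order of a graph $J$. For $X\subseteq V(J)$, let $N_J(X)$ be the set of vertices outside $X$ with a neighbor in $X$. The set $X$ is \emph{connected} if $J[X]$ is connected. A vertex of degree at most two is \emph{low}, and $\nu(J)$ is the number of low vertices of $J$.

Let $v\notin S$. A \emph{$j$-fan from $v$ to $S$} is a family of $j$ paths from $v$ to $S$ that pairwise share only $v$ and meet $S$ only in their last vertices. These last vertices are the \emph{ends} of the fan.

We may assume that $0<\varepsilon\le1$. Throughout, set
$$
\eta:=\frac{\varepsilon}{20},\qquad
\rho(x):=\frac{1}{20(1+\log x)^{\eta}},\qquad
f(x):=x\rho(x)\qquad(x\ge1).
$$
The function $\rho$ is decreasing and $f$ is increasing.

\medskip
\noindent{\bf Proof sketch.}
Choose a smallest subgraph $H$ with $\nu(H)\le f(|H|)$, and let $n=|H|$. Then $H$ has a chorded cycle, so we may assume that $n$ is large. Minimality also makes $H$ an expander in which large sets are joined by paths of length $(\log n)^{1+O(\eta)}$.

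We grow a path $P$, gaining a chord at each step at the cost of $(\log n)^{1+O(\eta)}$ vertices. Call a vertex outside $P$ linked if it sends three disjoint paths to four fixed large sets. Two adjacent linked vertices give a new chord. So does a neighbor of $P$ that sends two such paths.

If neither configuration exists, then more than half of the vertices lie in small pieces, each attached to $P$ and to at most two further vertices. Since $P$ is short, many pieces attach to the same vertices of $P$. If these pieces are large, a few of them contradict the minimality of $H$. If they are bounded, a few of them form a chorded cycle of bounded length, which is enough for the theorem. Hence we may continue for $\exp((\log n)^{1-3\eta})$ steps and then close $P$ into a cycle.

\section{Chordless graphs and the minimal subgraph}\label{sec:minimal}

\subsection{Low vertices in graphs with no chorded cycle}

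A $2$-connected graph has no chorded cycle exactly when it is minimally $2$-connected. We need one classical property of these graphs.

\begin{theorem}[Dirac~\cite{Dirac}, Plummer~\cite{Plummer}]\label{thm:DP}
In a $2$-connected graph with no chorded cycle, the vertices of degree at least three induce a forest.
\end{theorem}

\begin{lemma}\label{lem:low}
Let $J$ be a graph with no chorded cycle. Then $\nu(J)\ge|J|/18$. If $J$ is connected and $|J|\ge3$, then $\nu(J)\ge3$.
\end{lemma}

\begin{proof}
We may assume that $J$ is connected and $|J|\ge2$. First let $B$ be a $2$-connected block of order $m$, and let $t=m-\nu(B)$. If $t>0$, then Theorem~\ref{thm:DP} shows that at least $3t-2(t-1)$ edges of $B$ join its low vertices to its other vertices. Thus $t+2\le2\nu(B)$. Hence $\nu(B)\ge(m+2)/3$, which also holds when $t=0$. If $m\le4$, then $B$ is a cycle. It follows that $\nu(B)\ge\max\{3,(m+2)/3\}$.

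Give weight $3/2$ to a vertex of degree one, weight $1$ to a vertex of degree two, and weight $0$ to all other vertices. Regarded as a graph on its own, a block of order $m$, including a single edge, has total weight at least
$$
\max\left\{3,\frac{m+2}{3}\right\}\ge\frac52+\max\left\{\frac12,\frac{m-1}{12}\right\}.
$$
Build $J$ by adding one block at a time. Each identification of two vertices loses weight at most $5/2$. Therefore $J$ has weight at least $5/2+(|J|-1)/12$, which gives $\nu(J)\ge|J|/18$. If $J$ has two or more blocks, its weight exceeds $3$, so $\nu(J)\ge3$. If $J$ is a single block and $|J|\ge3$, we have already shown that $\nu(J)\ge3$.
\end{proof}

\subsection{The minimal subgraph}

Let $G$ have minimum degree at least three, so that $\nu(G)=0$. Among the nonempty subgraphs $H$ of $G$ with $\nu(H)\le f(|H|)$, choose one of minimum order and, subject to this, with the fewest edges. Set $n:=|H|$. By this choice,
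\begin{equation}\label{eq:min}
\nu(J)>f(|J|)\qquad\text{for every subgraph $J$ of $H$ with $1\le|J|<n$.}
\end{equation}
Every edge of $H$ has an end of degree at most three, since otherwise it could be deleted. Hence
\begin{equation}\label{eq:edges}
e(H)\le3n.
\end{equation}
Since $\nu(H)\le n/20$, Lemma~\ref{lem:low} shows that $H$ has a chorded cycle.

From here until the proof of Theorem~\ref{thm:main}, we assume that $n$ is sufficiently large in terms of $\eta$. Set
$$
\beta:=(\log n)^{-\eta},\qquad
\gamma:=(\log n)^{-1-\eta},\qquad
D:=(\log n)^{1+2\eta},\qquad
\lambda:=(\log n)^{1+7\eta}.
$$
For $0<c\le1$, a nonempty induced subgraph $K$ of $H$ is a \emph{$c$-expander} if
$$
|N_K(X)|\ge c\gamma|X|\log\frac{n}{|X|}
\qquad\text{whenever $X\subseteq V(K)$ and $1\le|X|\le n/2$.}
$$
Every $c$-expander has more than $n/2$ vertices and satisfies
\begin{equation}\label{eq:small}
|N_K(X)|\ge\frac{c\beta}{10}|X|\qquad\text{whenever $|X|\le n^{0.9}$.}
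\end{equation}
We only use values $c\ge\eta/(100\cdot20^{7})$. Thus $c$ is a constant, while $\beta\to0$ as $n\to\infty$.

\begin{lemma}\label{lem:expander}
The graph $H$ is an $(\eta/100)$-expander.
\end{lemma}

\begin{proof}
Let $X\subseteq V(H)$ have size $x$, where $1\le x\le n/2$, and let $S=N_H(X)$. If $X\cup S=V(H)$, then $|S|\ge n/2\ge x\log(n/x)$, as required. Otherwise \eqref{eq:min} applies to both $H[X\cup S]$ and $H-X$. A vertex outside $S$ belongs to exactly one of these graphs and has the same degree there as in $H$. Hence
$$
f(x)+f(n-x)<\nu(H[X\cup S])+\nu(H-X)\le f(n)+2|S|.
$$
As $\rho(n-x)\ge\rho(n)$, the mean value theorem in the variable $\log x$ gives
$$
2|S|>x\bigl(\rho(x)-\rho(n)\bigr)\ge\frac{\eta\,x\log(n/x)}{20(1+\log n)^{1+\eta}}\ge\frac{\eta\gamma}{40}\,x\log\frac nx.\qedhere
$$
\end{proof}

\section{Tools: linking, cleaning, and fans}\label{sec:tools}

\subsection{Linking and cleaning}

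The first two lemmas are versions of standard facts about sublinear expanders; compare~\cite{DG,KS}. We prove them in the form we need.

\begin{lemma}\label{lem:link}
Let $K$ be a $c$-expander, and let $W\subseteq V(K)$ with $|W|\le n^{0.6}$. If $X\subseteq V(K)$ is nonempty and $|X|\ge|W|/\beta^2$, then more than $n/2$ vertices lie within distance $D/2$ of $X\setminus W$ in $K-W$. Consequently, any two such sets are joined by a path of length at most $D$ in $K-W$. In particular, $K$ is connected.
\end{lemma}

\begin{proof}
Let $X_i$ be the ball of radius $i$ around $X\setminus W$ in $K-W$, and set $u_i=\log(n/|X_i|)$. Suppose that $|X_i|\le n/2$. Then $c\gamma|X_i|u_i\ge2|W|$. Indeed, if $|X_i|\le n^{0.9}$, the left side is at least $c\beta|X_i|/10$ and $|X_i|\ge|W|/(2\beta^2)$. Otherwise the left side is at least $c\gamma n^{0.9}\log2$. It follows that
$$
|X_{i+1}|\ge(1+c\gamma u_i/2)|X_i|.
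$$
Since $\gamma u_i\le\beta<1$, we obtain $u_{i+1}\le(1-c\gamma/4)u_i$. As $u_0\le\log n$, the ball has more than $n/2$ vertices after $O(\gamma^{-1}\log\log n)$ steps, and this is at most $D/2$.
\end{proof}

\begin{lemma}\label{lem:clean}
Let $K$ be a $c$-expander, and let $W\subseteq V(K)$ with $|W|\le n^{0.6}$. There is a set $Y\subseteq V(K)\setminus W$ with $|Y|\le|W|/\beta^2$ such that $K':=K-W-Y$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $K'$ is a $(c/20)$-expander.
\item At most $|Y|$ vertices of $K'$ have a neighbor in $Y$.
\item At least $\beta^2|W|$ vertices of $K'$ have a neighbor in $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a largest set $Y\subseteq V(K)\setminus W$, possibly empty, with $|Y|\le n^{0.9}$ and $|N_{K-W}(Y)|\le c\beta|Y|/20$. Then (ii) holds. By \eqref{eq:small}, we have $c\beta|Y|/20\le|W|$, so $|Y|\le|W|/\beta^2$.

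Let $X\subseteq V(K')$ be nonempty. If $|X|\le n^{0.8}$, the choice of $Y$ gives $|N_{K-W}(X\cup Y)|>c\beta(|X|+|Y|)/20$. Hence
$$
|N_{K'}(X)|>\frac{c\beta}{20}|X|\ge\frac{c\gamma}{20}|X|\log\frac n{|X|}.
$$
If $n^{0.8}<|X|\le n/2$, then deleting $W\cup Y$ removes at most half of $N_K(X)$. This proves (i).

Finally, \eqref{eq:small} gives $|N_K(W\cup Y)|\ge c\beta(|W|+|Y|)/10$. At most $c\beta|Y|/20$ of these vertices have a neighbor in $Y$. This proves (iii).
\end{proof}

We say that $K'$ is obtained by \emph{cleaning $W$ from $K$}, and we call $Y$ the \emph{discarded set}. An \emph{$m$-cluster} is a connected set $B$ of $\lceil m\rceil$ vertices, each of degree at most $\sqrt n$ in $H$, such that $H[B]$ has diameter at most $D$.

\begin{lemma}\label{lem:cluster}
Let $K$ be a $c$-expander, let $W\subseteq V(K)$ with $|W|\le\sqrt n$, and let $1\le m\le n^{0.1}$. Then $K-W$ contains an $m$-cluster.
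\end{lemma}

\begin{proof}
By \eqref{eq:edges}, at most $6\sqrt n$ vertices have degree greater than $\sqrt n$ in $H$. Clean $W$, together with those of them that lie in $K$, from $K$. Take the first $\lceil m\rceil$ vertices reached by a breadth-first search in the resulting expander. By Lemma~\ref{lem:link}, they lie within distance $D/2$ of the root.
\end{proof}

\subsection{Short fans}

Let $K$ be a $c$-expander, and let $A_1,\dots,A_4\subseteq V(K)$ each have size at least $n^{0.01}$. Form $K^+$ from $K$ by adding a set $T=\{t_1,\dots,t_4\}$ of new vertices, where $t_i$ has neighborhood $A_i$.

\begin{lemma}\label{lem:shortfan}
Let $v\in V(K)$ and $j\le3$. If $K^+$ has a $j$-fan from $v$ to $T$, then it has one with at most $\lambda$ vertices.
\end{lemma}

\begin{proof}
Consider the usual network with source $v$ and sinks $T$, in which every vertex other than $v$ has capacity one. We build the fan by $j$ augmentations. Suppose that we have an $i$-fan with $i<j$. Let $V_i$ be its vertex set, where $V_0=\{v\}$, and set $m=\lceil|V_i|/\beta^2\rceil$. Since a $j$-fan exists, there is an augmenting path $S$.

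We claim that some augmenting path meets at most $m+D+2$ vertices outside $V_i$. If $S$ does not have this property, let $X\subseteq V(K)$ consist of the first $m$ vertices outside $V_i$ met by $S$. Choose $t_h\notin V_i$. By Lemma~\ref{lem:link}, there is a path of length at most $D$ in $K-V_i$ from some $x\in X$ to $A_h$. Follow $S$ to $x$, continue along this path, and finish at $t_h$. After $x$, this walk uses only vertices that carry no flow. It therefore contains an augmenting path with the claimed property.

Augmenting gives $|V_{i+1}|\le|V_i|+|V_i|/\beta^2+D+3$. Thus $|V_j|=O(D/\beta^4)$, which is at most $\lambda$.
\end{proof}

\subsection{From two fans to a chord}

We use the following form of Menger's theorem.

\begin{theorem}[Perfect~\cite{Perfect}]\label{thm:Perfect}
Suppose that a graph has an $i$-fan and a $j$-fan from $v$ to $S$, where $i<j$. Then it has a $j$-fan from $v$ to $S$ whose ends include the ends of the given $i$-fan.
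\end{theorem}

\begin{lemma}\label{lem:twofans}
Let $J$ be a graph and $T\subseteq V(J)$. Let $u,v\notin T$ be adjacent vertices, each having a $3$-fan to $T$. Then $J-uv$ contains one of the following:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item a path with both ends in $T$ that contains $u$ and $v$;
\item two disjoint paths, each with both ends in $T$, one containing $u$ and the other containing $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_1,P_2,P_3$ be the fan from $u$. We first show that, after relabeling, there is a path $Q$ from $v$ to $T$ that is disjoint from $P_1\cup P_2$ and meets $T$ only in its last vertex. If $v$ lies on the fan, say on $P_3$, take the part of $P_3$ from $v$ to $T$. Otherwise, follow a path of the fan from $v$ that avoids $u$ until it first meets $T\cup V(P_1\cup P_2\cup P_3)$. If it meets one of the three paths, say $P_3$, continue along $P_3$ to $T$.

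Set $S=(T\cup V(P_1\cup P_2))\setminus\{u\}$. Two paths of the fan from $v$ avoid $u$. Stopping them when they first reach $S$ gives a $2$-fan from $v$ to $S$ in $J-u$. By Theorem~\ref{thm:Perfect}, there is such a fan $Q_1,Q_2$ in which $Q_1$ has the same end as $Q$.

If $Q_2$ ends outside $P_1\cup P_2$, then $P_1\cup P_2$ and $Q_1\cup Q_2$ satisfy (ii). Otherwise we may assume that $Q_2$ ends at a vertex $z$ of $P_1$. Follow $P_2$ from $T$ to $u$, then $P_1$ to $z$, then $Q_2$ to $v$, and then $Q_1$ to $T$. This path satisfies (i).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

A \emph{frame} is a triple $(P,B,B')$ with the following properties: $P$ is a path in $H$ with ends $x$ and $y$, the set $B$ is an $n^{0.01}$-cluster, the set $B'$ is an $n^{0.08}$-cluster disjoint from $B$, and
$$
B\cap V(P)=\{x\},\qquad B'\cap V(P)=\{y\}.
$$
Set $L:=1000$. The theorem will follow by repeated use of the next lemma.

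\begin{lemma}\label{lem:step}
Suppose that $H$ has no chorded cycle of length at most $5L$. Let $(P,B,B')$ be a frame with
\begin{equation}\label{eq:Psize}
|P|\le\exp\bigl(2(\log n)^{1-3\eta}\bigr).
\end{equation}
Then there is a frame $(P^*,B,B^*)$ such that $|P^*|\le|P|+3\lambda$ and $P^*$ has more chords in $H$ than $P$.
\end{lemma}

We first set up the graph in which the new chord will be found. We then prove two lemmas, Lemmas~\ref{lem:extend} and~\ref{lem:find}, which together give Lemma~\ref{lem:step}. Fix a frame as in Lemma~\ref{lem:step}, and keep the assumption on short chorded cycles.

Clean $V(P)\cup B$ from $H$ to obtain $K_0$. The discarded set has size at most $n^{0.02}$, so at least half of $B'$ lies in $K_0$. Clean $B'\cap V(K_0)$ from $K_0$ to obtain $K_1$. For $i=1,\dots,4$ in turn, choose an $n^{0.08-0.01i}$-cluster $B_i$ in $K_i$, and clean it from $K_i$ to obtain $K_{i+1}$. Set $K:=K_5$ and $B_0:=B'$.

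For $0\le i\le4$, let $A_i$ be the set of vertices of $K$ with a neighbor in $B_i$. By Lemma~\ref{lem:clean}(iii), at least $\beta^2|B_i|/2$ vertices of $K_{i+1}$ have a neighbor in $B_i$. The later cleanings remove only $O(n^{-0.01}|B_i|/\beta^2)$ vertices. Hence $|A_i|\ge n^{0.03}$. Form $K^+$ and $T$ from $A_1,\dots,A_4$ as in Section~\ref{sec:tools}. A vertex of $K$ is \emph{linked} if it has a $3$-fan to $T$ in $K^+$.

Let $Z$ be the set of vertices of $K$ that are low in $H$ or have a neighbor outside $V(K)\cup V(P)$. Every vertex outside $V(K)\cup V(P)$ lies in one of six clusters or in one of six discarded sets. The degree condition on clusters and Lemma~\ref{lem:clean}(ii) therefore give
\begin{equation}\label{eq:Z}
|K|\ge n-n^{0.1},\qquad |Z|\le f(n)+n^{0.6}\le2f(n)=o(n).
\end{equation}
Every vertex of $K$ outside $Z$ has at least three neighbors in $V(K)\cup V(P)$, and it has no neighbor in $T$.

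We consider two configurations:
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item two linked vertices are adjacent;
\item some vertex of $K$ has a neighbor on $P$ and a $2$-fan to $T$ in $K^+$.
\end{enumerate}

\begin{lemma}\label{lem:extend}
If \textup{(a)} or \textup{(b)} holds, then the conclusion of Lemma~\ref{lem:step} holds.
\end{lemma}

\begin{proof}
We first find a path $R$ in $K^+$, with both ends in $T$ and at most $2\lambda+D+1$ vertices, that supplies the new chord.

Suppose that (a) holds for $u$ and $v$. By Lemma~\ref{lem:shortfan}, each has a $3$-fan to $T$ with at most $\lambda$ vertices. Apply Lemma~\ref{lem:twofans} to the union of these fans and the edge $uv$. In case (i), let $R$ be the resulting path. In case (ii), let $t_i$ be an end of one path and $t_j$ an end of the other. By Lemma~\ref{lem:link}, there is a path of length at most $D$ in $K$ from $A_i$ to $A_j$ that avoids both paths. Use it to join them into one path $R$. In either case $uv$ is a chord of $R$.

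If (b) holds for a vertex $v$, let $R$ be the union of a $2$-fan from $v$ to $T$ with at most $\lambda$ vertices.

Let $t_i$ and $t_j$ be the ends of $R$. By Lemma~\ref{lem:link}, there is a path $R_1$ of length at most $D$ from $A_0$ to $A_i$ in $K-V(R)$. By Lemma~\ref{lem:cluster}, there is an $n^{0.08}$-cluster $B^*$ in $K-V(R\cup R_1)$. In the same graph, choose a shortest path $R_2$ from $A_j$ to $B^*$. It has length at most $D$ and meets $B^*$ only in its last vertex.

Extend $P$ from $y$ through $B_0$ to the start of $R_1$, and then follow $R_1$, $R$ and $R_2$. Each $t_h$ on this path lies between two vertices of $A_h$, so we can replace it by a path of length at most $D$ in $H[B_h]$. This gives a path $P^*$ in $H$, and $(P^*,B,B^*)$ is a frame. We have added at most $2\lambda+8(D+1)\le3\lambda$ vertices.

All chords of $P$ are chords of $P^*$. In case (a), the edge $uv$ is a further chord. In case (b), the two neighbors of $v$ along $P^*$ lie outside $P$, so an edge from $v$ to $P$ is a further chord.
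\end{proof}

\begin{lemma}\label{lem:find}
At least one of \textup{(a)} and \textup{(b)} holds.
\end{lemma}

\begin{proof}
Suppose that neither holds. A \emph{pocket} is a nonempty connected set $X\subseteq V(K)$ with $|N_{K^+}(X)|\le2$. By Menger's theorem, a vertex of $K$ lies in a pocket if and only if it is not linked.

\begin{claim}\label{cl:pockets}
The maximal pockets are pairwise disjoint and pairwise nonadjacent. Each has fewer than $2/\beta^2$ vertices.
\end{claim}

\begin{proof}
Let $X$ and $X'$ be distinct maximal pockets that meet or are adjacent. Neither contains the other, and their union is connected. Hence each contains a vertex of the neighborhood of the other. Thus $|N_{K^+}(X\cup X')|\le1+1$, contradicting maximality.

A pocket $X$ is adjacent to at most two vertices of $T$, so it is disjoint from $A_h$ for some $h\in\{1,\dots,4\}$. If $|X|\ge2/\beta^2$, then Lemma~\ref{lem:link} gives a path in $K$ from $X$ to $A_h$ that avoids $N_K(X)$. This is impossible.
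\end{proof}

In particular, if $X$ is a maximal pocket, then every vertex of $N_K(X)$ is linked. This set is nonempty because $K$ is connected. The next claim is the second use of the minimality of $H$.

\begin{claim}\label{cl:large}
The maximal pockets with at least $L$ vertices have total size at most $n/100$.
\end{claim}

\begin{proof}
Suppose not, and set $\theta=400\rho(n)$. By \eqref{eq:Z}, the maximal pockets $X$ with $|X\cap Z|>\theta|X|$ have total size at most $|Z|/\theta\le n/200$. By Claim~\ref{cl:pockets}, at least $\beta^2n/400$ maximal pockets therefore satisfy
$$
|X|\ge L\qquad\text{and}\qquad|X\cap Z|\le\theta|X|.
$$
For each of them, choose $W_X\subseteq V(P)$ with $|W_X|\le3|X|$ so that every vertex of $X\setminus Z$ has at least three neighbors in $X\cup N_K(X)\cup W_X$. By \eqref{eq:Psize}, the number of possible pairs $(|X|,W_X)$ is at most
$$
\frac{2}{\beta^2}\,(|P|+1)^{6/\beta^2}=\exp\bigl(O((\log n)^{1-\eta})\bigr)=n^{o(1)}.
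$$
Hence, for some $b$ with $L\le b<2/\beta^2$, we can choose $b$ of these pockets that all have size $b$ and the same set $W_X=W$.

Let $J$ be the subgraph of $H$ induced by these $b$ pockets, their neighbors in $K$, and $W$. Then $b^2\le|J|<n$ and
$$
\nu(J)\le\theta b^2+2b+3b.
$$
Since $b^2\le4(\log n)^{4\eta}$ and $n$ is large, we have $\theta\le\rho(b^2)/2$. Since $b\ge1000$ and $\eta\le1/20$, we also have $5/b\le\rho(b^2)/2$. Thus $\nu(J)\le f(b^2)\le f(|J|)$, contradicting \eqref{eq:min}.
\end{proof}

Call a maximal pocket \emph{good} if it has fewer than $L$ vertices and is disjoint from $Z$. Let $q$ be the number of good pockets.

\begin{claim}\label{cl:count}
We have $q\ge n/(2L)$, and there are at most $0.7q$ linked vertices.
\end{claim}

\begin{proof}
Let $p$ be the number of maximal pockets, and let $v\notin Z$ be linked. Since (a) fails, every neighbor of $v$ in $K^+$ lies in a maximal pocket. Two paths of a fan from $v$ to $T$ cannot enter the same pocket $X$ with their first edges, because both would have to leave through $N_{K^+}(X)\setminus\{v\}$. Thus $v$ is adjacent to at least three maximal pockets. Each pocket has at most two neighbors, so the number of linked vertices is at most
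\begin{equation}\label{eq:linked}
|Z|+2p/3.
\end{equation}
Let $\sigma\ge p$ be the total size of the maximal pockets. Then $|K|\le5\sigma/3+|Z|$, and \eqref{eq:Z} gives $\sigma\ge0.59n$. By Claim~\ref{cl:large}, the good pockets have total size at least $0.58n-L|Z|\ge n/2$. Hence $q\ge n/(2L)$.

The number of maximal pockets that are not good is at most $n/(100L)+|Z|\le q/40$. Therefore the bound \eqref{eq:linked} is at most $|Z|+41q/60\le0.7q$.
\end{proof}

For each good pocket $X$, fix a vertex $r_X\in N_K(X)$. This vertex is linked.

\begin{claim}\label{cl:tail}
For each good pocket $X$, there is a path $Q_X$ in $H[X\cup\{r_X\}]$ from $r_X$ to a vertex $v_X\in X$ such that one of the following holds:
\begin{enumerate}[label=\textup{(\Roman*)},nosep]
\item $Q_X$ has a chord, and $v_X$ has a neighbor on $P$;
\item $v_X$ has two neighbors on $P$.
\end{enumerate}
\end{claim}

\begin{proof}
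Suppose first that no vertex of $X$ has a neighbor on $P$. Then $H[X\cup N_K(X)]$ is connected, has between $4$ and $L+1$ vertices, and has at most two low vertices. By Lemma~\ref{lem:low}, it contains a chorded cycle. This cycle has length at most $5L$, a contradiction.

So some $w\in X$ has a neighbor on $P$. Since (b) fails, a vertex $z\ne w$ separates $w$ from $T$ in $K^+$. Let $Y$ be the vertex set of the component of $K^+-z$ containing $w$. Then $Y$ is a pocket, so $Y\subseteq X$. As $X$ has no neighbor in $T$ and $K$ is connected, we have $N_K(Y)=\{z\}$.

Any path from $r_X$ to $w$ in $H[X\cup\{r_X\}]$ reaches $z$ before it enters $Y$. Follow such a path as far as $z$, and continue along a longest path of $H[Y\cup\{z\}]$ that starts at $z$. Call the resulting path $Q_X$ and its last vertex $v_X$. Then $v_X\in Y$, and all neighbors of $v_X$ in $K$ lie on $Q_X$.

If $v_X$ has at least three neighbors in $K$, then $H$ has a chorded cycle of length at most $L$, a contradiction. Recall that $v_X$ has at least three neighbors in $V(K)\cup V(P)$. Hence (I) holds if $v_X$ has two neighbors in $K$, and (II) holds if it has one.
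\end{proof}

Assign a \emph{type} to each good pocket $X$. The type records one of the alternatives (I) and (II) that holds for $X$. In case (I) it also records a neighbor $u$ of $v_X$ on $P$, and in case (II) it records two distinct such neighbors $u,u'$. By \eqref{eq:Psize}, there are $n^{o(1)}$ types. We distinguish two cases.

\medskip
\noindent\textbf{Case 1.} Some vertex $w$ equals $r_X$ for at least $\sqrt n$ good pockets $X$.

Three of these pockets have the same type. Let $Q_1,Q_2,Q_3$ be their paths from Claim~\ref{cl:tail}, traversed towards $w$. Here $w\notin V(P)$.

\medskip
\noindent\textbf{Case 2.} No such vertex exists.

By Claim~\ref{cl:count}, at least $0.3q/\sqrt n\ge n^{0.4}$ vertices $r$ satisfy $r=r_X=r_{X'}$ for two distinct good pockets $X$ and $X'$. For each such $r$, choose one pair $X,X'$. Follow $Q_X$ from $v_X$ to $r$, then follow $Q_{X'}$ to $v_{X'}$, and then take an edge to a vertex $w$ of $P$. These paths have at least four vertices each, and they are pairwise disjoint outside $P$. For three of them, both the type of $X$ and the vertex $w$ are the same. Call these three paths $Q_1,Q_2,Q_3$.

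\medskip
In both cases, $Q_i$ runs from a vertex $v_i$ to $w$ and has at most $2L$ vertices. The three paths pairwise share only $w$, and all their other vertices lie in $K$. If $w\in V(P)$, then each path has at least four vertices.

Suppose that the common type is of kind (I). Then each $v_i$ is adjacent to $u$, and $Q_1$ has a chord with both ends in $K$. This edge is a chord of the cycle $uv_1Q_1u$ if $w=u$, and of the cycle $uv_1Q_1wQ_2v_2u$ if $w\ne u$.

Suppose that the common type is of kind (II). Then each $v_i$ is adjacent to $u$ and $u'$, and by symmetry we may assume that $w\ne u$. The edge $v_1u'$ is a chord of the cycle $uv_1Q_1wQ_2v_2u$ if $w=u'$, and of the cycle $wQ_1v_1uv_2u'v_3Q_3w$ if $w\ne u'$.

Each of these cycles has length at most $4L+3\le5L$. This contradiction proves Lemma~\ref{lem:find}, and with it Lemma~\ref{lem:step}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
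Let $H$ and $n$ be as in Section~\ref{sec:minimal}. Choose $n_0=n_0(\eta)\ge5L$ so that the preceding estimates, and those below, hold for $n>n_0$. Set $c_\varepsilon=1/n_0$.

A chorded cycle of length $\ell\le n_0$ has at least $1\ge c_\varepsilon\ell/(\log\ell)^{1+\varepsilon}$ chords, since $\ell\ge4$. As $H$ has a chorded cycle, we may assume that $n>n_0$ and that $H$ has no chorded cycle of length at most $5L$.

By Lemmas~\ref{lem:expander} and~\ref{lem:cluster}, the graph $H$ has an $n^{0.01}$-cluster and a disjoint $n^{0.08}$-cluster. A shortest path between them gives a frame whose path has at most $D+1$ vertices. Set
$$
s:=\left\lceil\exp\bigl((\log n)^{1-3\eta}\bigr)\right\rceil.
$$
Since $D+1+3\lambda s\le\exp(2(\log n)^{1-3\eta})$, we can apply Lemma~\ref{lem:step} $s$ times. We obtain a frame $(P,B,B')$ in which $P$ has at least $s$ chords and at most $D+1+3\lambda s$ vertices.

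By Lemma~\ref{lem:link}, a shortest path from $B$ to $B'$ in $H-V(P)$ has length at most $D$. Extend it inside $B$ and $B'$ to the two ends of $P$. Together with $P$, it forms a cycle of length $\ell\le4\lambda s$. Every chord of $P$ is a chord of this cycle.

The cycle has at least $s$ chords, so $\ell^2\ge s$ and $2\log\ell\ge(\log n)^{1-3\eta}$. Since $\eta=\varepsilon/20$ and $\varepsilon\le1$, we have $(1+7\eta)/(1-3\eta)\le1+\varepsilon$. Therefore
$$
\lambda=(\log n)^{1+7\eta}\le(2\log\ell)^{1+\varepsilon}\le4(\log\ell)^{1+\varepsilon}.
$$
The number of chords is thus at least
$$
s\ge\frac{\ell}{4\lambda}\ge\frac{\ell}{16(\log\ell)^{1+\varepsilon}}\ge\frac{c_\varepsilon\ell}{(\log\ell)^{1+\varepsilon}}.\qedhere
$$
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:edges}]
While the graph has more than four vertices and has a low vertex, delete such a vertex. If $m$ vertices remain, then at least $2m-3$ edges remain. The process ends either with a graph of minimum degree at least three, or with four vertices and at least five edges. Theorem~\ref{thm:main} applies in the first case. In the second case there is a chorded $4$-cycle, which suffices.
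\end{proof}

\end{document}
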